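\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Symmetric Polynomials and Cox Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Castravet and Tevelev
that cones over secant varieties, together with the exceptional divisors,
generate the Cox ring of $\PP^n$ blown up at $r\ge n+3$ arbitrary distinct
points of a rational normal curve. We add one more grading, which records
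the multiplicity along the curve, and show that the resulting algebra is
generated in degree one. The tools are the fundamental theorem on symmetric
polynomials and the Vandermonde determinant.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Nagata's negative solution of Hilbert's fourteenth problem \cite{Nag} comes
from the following construction. A linear subspace $G\subset\GG_a^r$ acts on
$S=\CC[x_1,\ldots,x_r,y_1,\ldots,y_r]$ by
$$x_i\mapsto x_i,\qquad y_i\mapsto y_i+\tau_ix_i,\qquad
(\tau_1,\ldots,\tau_r)\in G.$$
Mukai \cite{Mu1} showed that finite generation of $S^G$ can fail already
for $\dim G=3$. For a general plane $G$, Castravet and Tevelev found a
finite list of generators.

\begin{thm}[{\cite[Theorem 1.1]{CT}}]\label{nagata}
Let $a_1,\ldots,a_r\in\CC$ be distinct, $r\ge3$, and let $G$ be the span of
$(1,\ldots,1)$ and $(a_1,\ldots,a_r)$. For $J\subset\{1,\ldots,r\}$ with
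$|J|=2k+1$, let $F_J$ be the determinant with columns
$$(x_i,\,a_ix_i,\ldots,a_i^kx_i,\ y_i,\,a_iy_i,\ldots,a_i^{k-1}y_i)^T,
\qquad i\in J.$$
These $2^{r-1}$ determinants generate $S^G$.
\end{thm}

They deduced this from a statement about Cox rings. If $X$ is a blow-up of
$\PP^n$ at $r$ points, with hyperplane class $H$ and exceptional divisors
$E_i$, then
$$\Cox(X)=\bigoplus_{d,m_1,\ldots,m_r\in\ZZ}
H^0\Bigl(X,\,dH-\sum m_iE_i\Bigr).$$
The purpose of this paper is to give a simpler proof of that statement,
which is the main theorem of \cite{CT}.

\begin{thm}[{\cite[Theorem 1.2]{CT}}]\label{main}
Let $n\ge2$, and let $X$ be the blow-up of $\PP^n$ at $r\ge n+3$ distinct
points $p_1,\ldots,p_r$ of a rational normal curve $C$ of degree $n$. Each of
the classes $E_1,\ldots,E_r$ and
\begin{equation}\label{minimal}
D_I=kH-k\sum_{i\in I}E_i-(k-1)\sum_{i\notin I}E_i,
\qquad |I|=n+2-2k,\quad 1\le k\le 1+n/2,
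\end{equation}
has a one-dimensional space of sections, and these sections generate
$\Cox(X)$.
\end{thm}

The hypersurfaces \eqref{minimal} are cones over secant varieties of
projections of $C$. Their common feature is that the degree exceeds the
multiplicity along $C$ by one. We call this difference the \emph{level} and
make it part of the grading. For $\ell\ge0$ and $b\in\ZZ_{\ge0}^r$, let
$V_n(d,\ell,b)$ be the space of forms $f$ of degree $d$ on $\PP^n$ such that
\begin{equation}\label{geomV}
\mult_Cf\ge d-\ell,\qquad \mult_{p_i}f\ge d-\ell+b_i\quad(i=1,\ldots,r).
\end{equation}

\begin{thm}\label{levelone}
For any $r\ge1$ distinct points of $C$, the graded $\CC$-algebra
$\bigoplus_{d,\ell,b}V_n(d,\ell,b)$ is generated by its components with
$\ell=1$.
\end{thm}

Those components are easy to write down, and Theorem~\ref{main} follows
quickly.

For $r=n+3$ there are other approaches to the Cox ring. Mukai \cite{Mu2}
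obtains finite generation from moduli of parabolic bundles, and Manon
\cite{Ma} studies generators for general points by degenerating algebras of
conformal blocks. See also \cite{SX,SV}, which build on \cite{CT}, and the
recent preprint \cite{Cl} on cluster structures, of which we have seen only
excerpts. For arbitrary $r$, the only earlier proof of Theorem~\ref{main}
known to us is the original one. Its inductive step is also the key tool in
\cite{LPS}.

From that proof we keep the plan of projecting from $p_1$ and lifting
generators from $\PP^{n-1}$. The inequality in our Lemma~\ref{zeros} is a
form of \cite[Lemma 4.2]{CT}, and our Lemma~\ref{split} extends
\cite[Lemma 4.22]{CT}. The difference is in the lifting. In \cite{CT} the
multiplicity along $C$ is estimated from the divisor class, and the lifted
factors of a monomial need not add up to that class. Repairing this takes
three cases, each with its own count. Here every product has exactly $\ell$
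factors, constants included, and lifting them one by one gives the right
degree automatically. Moreover, the induction starts from the ring $\CC$. So
we need no separate treatment of the plane, and none of the outside inputs
of \cite[\S4]{CT}: the Batyrev--Popov theorem, the Grassmannian description
for $n+2$ points, Cremona transformations, and the normal bundle of $C$.

Several other ideas are borrowed. Symmetric polynomials that vanish when
$\ell+1$ variables coincide were used by Feigin and Stoyanovsky \cite{FS} to
study $\widehat{\mathfrak{sl}}_2$-modules of level $\ell$. They are also
quantum Hall wave functions, and in that setting the double zero of
Lemma~\ref{zeros} and the description in Lemma~\ref{one} are standard, see
Read \cite{Re}. Products of level one forms correspond to the symmetrized
Laughlin functions of Cappelli, Georgiev and Todorov \cite{CGT}. The
substitution $b_1\mapsto\ell-b_1$ in Lemma~\ref{lead} is modelled on the
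Rogers--Selberg recursion \cite{CLM}. For $b=0$, Theorem~\ref{levelone} is
contained in Conca's work on symbolic powers of Hankel ideals \cite{Co}.

Section~\ref{sym} translates forms into symmetric polynomials.
Theorems~\ref{levelone}, \ref{main} and \ref{nagata} are then proved in
Sections~\ref{pf3}, \ref{pf2} and \ref{pf1}, without using results from the
papers above. We do not revisit the further theorem of \cite{CT} on
$T$-shaped Dynkin diagrams.

\section{Levels and Symmetric Polynomials}\label{sym}

\begin{notn}
Choose coordinates in which $C$ is the closure of the curve
$\gamma(t)=(1,t,\ldots,t^n)$ and $p_i=\gamma(a_i)$, where $a_i\in\CC$ and
$a_1=0$. We keep the $a_i$ fixed and let $n\ge-1$ vary. Put
$$R_n=\CC[z_0,\ldots,z_n],\qquad R_{-1}=\CC,\qquad
\partial_t=\sum_{j=0}^nt^j\frac{\partial}{\partial z_j}.$$
We write $e_i$ for the basis vectors of $\ZZ^r$, and set
$e_I=\sum_{i\in I}e_i$ and $|b|=\sum b_i$.
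\end{notn}

For $a\in\CC$ and $f\in R_n$, let $\deg_af$ be the degree of
$f(z+\tau\gamma(a))$ in $\tau$. This is the largest $u$ with
$\partial_a^uf\ne0$, and it is additive on products. We put
$\deg_a0=-\infty$. Taking $\gamma(a)$ as a coordinate vector, we see that a
nonzero form of degree $d$ satisfies
\begin{equation}\label{mult}
\deg_af=d-\mult_{\gamma(a)}f.
\end{equation}
Thus the following definition agrees with \eqref{geomV}, and it makes sense
for all $n\ge-1$.

\begin{defn}
The \emph{level} of $f$ is $\max_{a\in\CC}\deg_af$. The space
$V_n(d,\ell,b)$ consists of the forms $f\in R_n$ of degree $d$ and level at
most $\ell$ with $\deg_{a_i}f\le\ell-b_i$ for all $i$. Its \emph{excess} is
the number
$$(n+2)\ell-2d-|b|.$$
\end{defn}

Since the vectors $\gamma(a)$ span $\CC^{n+1}$, a nonconstant form has
positive level.

Let $\Lambda(d,s)$ be the space of symmetric polynomials in $t_1,\ldots,t_d$
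of degree at most $s$ in each variable. In particular, $\Lambda(0,s)=\CC$
for all $s\in\ZZ$, while $\Lambda(d,s)=0$ if $d>0>s$. The
\emph{polarization}
$$\widehat f(t_1,\ldots,t_d)=\partial_{t_1}\cdots\partial_{t_d}f$$
sends $z_{j_1}\cdots z_{j_d}$ to the symmetrization of
$t_1^{j_1}\cdots t_d^{j_d}$. It therefore identifies forms of degree $d$ in
$R_n$ with $\Lambda(d,n)$. Applying $\partial_a$ to $f$ amounts to setting
one variable of $\widehat f$ equal to $a$.

\begin{lemma}\label{zeros}
Suppose that $f\in V_n(d,\ell,b)$ has level exactly $\ell\ge1$. Then the
polynomial $P=\widehat f(t,\ldots,t,t_{\ell+1},\ldots,t_d)$ is nonzero and
divisible by
$$\prod_{i=1}^r(t-a_i)^{b_i}\prod_{j=\ell+1}^d(t-t_j)^2.$$
Consequently, the excess of $V_n(d,\ell,b)$ is nonnegative.
\end{lemma}

\begin{proof}
$P$ is the polarization of $\partial_t^\ell f\ne0$. Write
$\partial_t=\partial_{a_i}+(\partial_t-\partial_{a_i})$ and expand
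$\partial_t^\ell f$ by the binomial formula. The second summand is divisible
by $t-a_i$, and $\partial_{a_i}^uf=0$ for $u>\ell-b_i$. Hence
$(t-a_i)^{b_i}$ divides $P$.

For $j>\ell$, the polynomial $\widehat f$ vanishes on the diagonal
$t_1=\ldots=t_\ell=t_j$. Its partial derivatives in these $\ell+1$ variables
therefore sum to zero on the diagonal. They are equal there by symmetry, so
they all vanish there. Hence $(t-t_j)^2$ divides~$P$. Comparing degrees in
$t$ gives $n\ell\ge|b|+2(d-\ell)$.
\end{proof}

\begin{notn}
For $k\ge0$ and $I\subset\{1,\ldots,r\}$, put
$$W_n(k,I)=V_n(k,1,e_I),\qquad
\Phi_{k,I}=\prod_{1\le j<j'\le k}(t_j-t_{j'})^2\,
\prod_{j=1}^k\prod_{i\in I}(t_j-a_i).$$
The excess of $W_n(k,I)$ is $s=n+2-2k-|I|$.
\end{notn}

\begin{lemma}\label{one}
Polarization identifies $W_n(k,I)$ with $\Phi_{k,I}\,\Lambda(k,s)$.
\end{lemma}

\begin{proof}
For $k=0$ both spaces are $\CC$. Let $k\ge1$. If $f\in W_n(k,I)$, then
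$\Phi_{k,I}$ divides $\widehat f$ by Lemma~\ref{zeros} and symmetry.
Conversely, this divisibility implies that $\partial_t^2f=0$ and that
$\partial_{a_i}f=0$ for $i\in I$. It remains to note that $\Phi_{k,I}$ is
symmetric, of degree $n-s$ in each variable.
\end{proof}

\begin{lemma}\label{split}
Suppose that $W_n(k,I)$ has excess $s>0$. If $K\subset\{1,\ldots,r\}$ is
disjoint from $I$ and $|K|>k$, then
$$W_n(k,I)=\sum_{i\in K}W_n(k,I\cup\{i\}).$$
\end{lemma}

\begin{proof}
By the fundamental theorem on symmetric polynomials, $\Lambda(k,s)$ is
spanned by the monomials of degree $s$ in the elementary symmetric
polynomials $\sigma_0=1,\sigma_1,\ldots,\sigma_k$. By the Vandermonde
determinant, the polynomials
$$Q_i=\prod_{j=1}^k(t_j-a_i)=\sum_{j=0}^k(-a_i)^{k-j}\sigma_j,
\qquad i\in K,$$
have the same span as $\sigma_0,\ldots,\sigma_k$. So
$\Lambda(k,s)=\sum_{i\in K}Q_i\,\Lambda(k,s-1)$. Multiply by $\Phi_{k,I}$
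and apply Lemma~\ref{one}.
\end{proof}

\section{Proof of Theorem~\ref{levelone}}\label{pf3}

\begin{defn}
A \emph{product of type $(d,\ell,b)$} is a subspace
$$W_n(k_1,I_1)\cdots W_n(k_\ell,I_\ell)\subset V_n(d,\ell,b),
\qquad\text{where}\quad\sum k_c=d,\quad\sum e_{I_c}=b.$$
Factors with $k_c=0$ are allowed, and the empty product is $\CC$. A product
is \emph{balanced} if every factor has nonnegative excess. Let
$U_n(d,\ell,b)$ be the sum of all products of type $(d,\ell,b)$.
\end{defn}

We have to prove that $V_n(d,\ell,b)=U_n(d,\ell,b)$.

\begin{lemma}\label{balance}
If $V_n(d,\ell,b)$ has nonnegative excess, then $U_n(d,\ell,b)$ is the sum
of the balanced products of type $(d,\ell,b)$.
\end{lemma}

\begin{proof}
Take a nonzero product that is not balanced. The excesses $s_c$ of its
factors add up to the excess of $V_n(d,\ell,b)$, so we may assume that
$s_1<0<s_2$. By Lemma~\ref{one}, $k_1=0$. Thus $|I_1|>n+2$, whereas
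$|I_2|<n+2-2k_2$. Lemma~\ref{split} therefore applies to the second factor
with $K=I_1\setminus I_2$, and gives
$$W_n(0,I_1)\,W_n(k_2,I_2)=
\sum_{i\in K}W_n(0,I_1\setminus\{i\})\,W_n(k_2,I_2\cup\{i\}).$$
So our product is a sum of products of the same type with smaller
$\sum|s_c|$, and we conclude by induction on this number.
\end{proof}

\begin{notn}
For $n\ge0$, identify $R_{n-1}$ with $\CC[z_1,\ldots,z_n]$ by shifting the
indices. Its operator is then
$\partial'_t=\sum_{j\ge1}t^{j-1}\partial/\partial z_j$, and
$$\partial_t=\partial_0+t\,\partial'_t,\qquad
\partial_0=\partial/\partial z_0.$$
If $\deg_0f\le u$, let $\rho_uf=\partial_0^uf/u!\in R_{n-1}$ be the
coefficient of $z_0^u$ in $f$. If also $\deg_0g\le v$, then
$\rho_{u+v}(fg)=\rho_uf\cdot\rho_vg$.
\end{notn}

\begin{lemma}\label{lead}
Let $n\ge0$, $u=\ell-b_1\ge0$, and $b'=(u,b_2,\ldots,b_r)$. Then $\rho_u$
defines a map
$$V_n(d,\ell,b)\to V_{n-1}(d-u,\ell,b')$$
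between spaces of equal excess, with kernel $V_n(d,\ell,b+e_1)$. If $\ell=1$
and the excess is nonnegative, this map is surjective.
\end{lemma}

\begin{proof}
Let $f\in V_n(d,\ell,b)$ and $g=\rho_uf$. The operators $\partial_0$ and
$\partial_a$ commute, and $\partial_a=a\,\partial'_a$ on $R_{n-1}$. So for
$a\ne0$, if $\partial_a^jf=0$ then $(\partial'_a)^jg=0$. This gives the
required conditions on $g$ at every $a\neq0$. The condition at $a=0$ is
$(\partial'_0)^{\ell+1-u}g=0$. It follows by taking the coefficient of
$t^{\ell+1-u}$ in
$$0=\partial_t^{\ell+1}f=\sum_{j=0}^u\binom{\ell+1}{j}\,t^{\ell+1-j}\,
(\partial'_t)^{\ell+1-j}\,\partial_0^jf.$$
The claims about the excess and the kernel are immediate from the
definitions.

Now let $\ell=1$, and let the excess be $s\ge0$. If $u=0$, every element of
the target is its own preimage. If $u=1$, we may assume that the target is
nonzero, so that the map is
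$\partial_0:W_n(k+1,I)\to W_{n-1}(k,I\cup\{1\})$ with $1\notin I$.
Polarizing $g=\partial_0f$ as an element of $R_{n-1}$, we have
$$\widehat f(t_1,\ldots,t_k,0)=t_1\cdots t_k\,\widehat g,\qquad
\Phi_{k+1,I}(t_1,\ldots,t_k,0)
=t_1\cdots t_k\,\Phi_{k,I\cup\{1\}}\prod_{i\in I}(-a_i).$$
By Lemma~\ref{one}, the map is thus a nonzero multiple of the restriction
$\Lambda(k+1,s)\to\Lambda(k,s)$ to $t_{k+1}=0$. This restriction is onto,
since each monomial of degree $s$ in $\sigma_0,\ldots,\sigma_k$ lifts to the
same monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levelone}]
We use induction on $n\ge-1$, then on $\ell$, and then descending induction
on $b_1$. The last one can start because $V_n(d,\ell,b)=0$ for $b_1>\ell$.
Let $0\ne f\in V_n(d,\ell,b)$. If $\ell=0$, then $d=0$ and $b=0$, and $f$
lies in the empty product. If the level of $f$ is less than $\ell$, put
$I=\{i:b_i>0\}$. Then
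$$f\in V_n(d,\ell-1,b-e_I)\cdot W_n(0,I)\subset U_n(d,\ell,b)$$
by induction on $\ell$.

So suppose that $f$ has level exactly $\ell\ge1$. Then $f$ is not constant,
so $n\ge0$, and the excess is nonnegative by Lemma~\ref{zeros}. Take $u$ and
$b'$ as in Lemma~\ref{lead}. By that lemma, induction on $n$, and
Lemma~\ref{balance}, the form $\rho_uf$ lies in a sum of balanced products
$$\Pi'=\prod_{c=1}^\ell W_{n-1}(k_c,I_c)$$
of type $(d-u,\ell,b')$. Given such a product, put $u_c=1$ if $1\in I_c$ and
$u_c=0$ otherwise. Then $\sum u_c=b'_1=u$. Hence
$$\Pi=\prod_{c=1}^\ell W_n\bigl(k_c+u_c,\ I_c\mathbin{\triangle}\{1\}\bigr),$$
where $\triangle$ is the symmetric difference, has type $(d,\ell,b)$. By
Lemma~\ref{lead}, $\rho_{u_c}$ maps the $c$-th factor of $\Pi$ onto the
$c$-th factor of $\Pi'$. Therefore $\rho_u\Pi=\Pi'$.

It follows that $\rho_uf=\rho_uf'$ for some $f'\in U_n(d,\ell,b)$. By
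induction on $b_1$,
$$f-f'\in V_n(d,\ell,b+e_1)=U_n(d,\ell,b+e_1)\subset U_n(d,\ell,b).$$
The last inclusion holds because deleting $1$ from a set $I_c$ can only
enlarge the corresponding factor. Thus $f\in U_n(d,\ell,b)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf2}

For $D=dH-\sum m_iE_i$, formula \eqref{mult} gives
\begin{equation}\label{sections}
H^0(X,D)=\{\text{forms $f\in R_n$ of degree $d$ with
$\deg_{a_i}f\le d-m_i$ for all $i$}\},
\end{equation}
and the product in $\Cox(X)$ is the product of forms. The space $H^0(X,E_i)$
is spanned by the constant $1$. We denote this section by $x_i$.

Let $f$ be a nonzero section of $D_I$, and let $\ell\ge1$ be its level. Then
$f\in V_n(k,\ell,b)$ for $b=(\ell-1,\ldots,\ell-1)+e_I$. The excess of this
space is $(\ell-1)(n+2-r)$. Since $r\ge n+3$, Lemma~\ref{zeros} forces
$\ell=1$. Thus $H^0(X,D_I)=W_n(k,I)$, a space of excess zero. By
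Lemma~\ref{one}, it is spanned by the single form $h_I$ with polarization
$\Phi_{k,I}$. For $i\notin I$ the polynomial $\Phi_{k,I}$ does not vanish on
$t_1=a_i$, so $\deg_{a_i}h_I=1$. Hence the multiplicities of $h_I$ at the
points $p_i$ are exactly those in \eqref{minimal}.

Now let $D$ be any class with $d\ge0$, and put $b_i=\max(m_i,0)$. By
\eqref{sections} and Theorem~\ref{levelone},
$$H^0(X,D)=V_n(d,d,b)=U_n(d,d,b).$$
Every space $W_n(k,I)$ with $k\ge1$ is spanned by some of the forms $h_J$.
Indeed, it is zero if its excess is negative. If its excess is positive, the
complement of $I$ has more than $k$ elements, and we can apply
Lemma~\ref{split} until the excess is zero. So $H^0(X,D)$ is spanned by
monomials in the forms $h_J$. Let $h_{J_1}\cdots h_{J_q}\in H^0(X,D)$ be one
of them, and let $\mu_i\ge m_i$ be its multiplicity at $p_i$. Then
$$D=D_{J_1}+\ldots+D_{J_q}+\sum(\mu_i-m_i)E_i,$$
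and this section of $D$ equals $h_{J_1}\cdots h_{J_q}\prod x_i^{\mu_i-m_i}$
in $\Cox(X)$. \qed

\begin{remark}
Let $L$ be the linear map $t^j\mapsto z_j$, and let
$q_I=\prod_{i\in I}(t-a_i)$. Up to a scalar, $h_I$ is the determinant of the
Hankel matrix $\bigl(L(t^{j+j'}q_I)\bigr)_{0\le j,j'<k}$. Indeed, this
determinant is nonzero because the $2k-1$ distinct entries are linearly
independent. It lies in $W_n(k,I)$ because translation by $\tau\gamma(a)$
adds the matrix $\tau q_I(a)(a^{j+j'})$, which has rank at most one and
vanishes if $a=a_i$, $i\in I$.
\end{remark}

\section{Proof of Theorem~\ref{nagata}}\label{pf1}

Put $n=r-3$. Translating the $a_i$ does not change $G$, so we may assume that
$a_1=0$. If $n\le1$, we take \eqref{sections} as the definition of
$\Cox(X)$, and Section~\ref{pf2} applies unchanged.

We recall the Nagata--Mukai isomorphism $S^G\cong\Cox(X)$, following
\cite[\S2]{SX}. Let $\lambda_i=\prod_{j\ne i}(a_i-a_j)^{-1}$. By Lagrange
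interpolation, $\sum_i\lambda_ia_i^j=0$ for $0\le j\le n+1$. Therefore the
surjection
$$\pi:\CC^r\to\CC^{n+1},\qquad \pi(w)=\sum\lambda_iw_i\,\gamma(a_i),$$
has kernel $G$. The group $G$ preserves the grading of $S$ in which $x_i$
and $y_i$ have degree $e_i$. An element of degree $(u_1,\ldots,u_r)$ has the
form $P(w)\prod x_i^{u_i}$, where $w_i=y_i/x_i$ and $P$ has degree at most
$u_i$ in $w_i$. Since $G$ acts on $w$ by translations, this element is
invariant if and only if $P=f\circ\pi$ for some $f\in R_n$. In that case the
degree of $P$ in $w_i$ is $\deg_{a_i}f$. Splitting $f$ into homogeneous
parts and comparing with \eqref{sections}, we get $S^G\cong\Cox(X)$. The
invariants of degree $(u_1,\ldots,u_r)$ and of total degree $d$ in $y$
correspond to the sections of $dH-\sum(d-u_i)E_i$.

The determinant $F_J$ is invariant, because $G$ adds to each of its last $k$
rows a combination of its first $k+1$ rows. It is nonzero, because its
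Laplace expansion has products of Vandermonde determinants as coefficients.
It has degree $e_J$, and total degree $k$ in $y$. So it is a nonzero section
of $E_i$ if $J=\{i\}$, and of $D_I$ with $I=\{1,\ldots,r\}\setminus J$ if
$k\ge1$. By Theorem~\ref{main}, these sections generate the ring. \qed

\end{document}
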